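\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm, amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title{Edge domination in symmetric designs by one double count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The edge domination number of a graph is the least number of edges whose endpoints together meet every edge. Spiro, Adriaensen and Mattheus proved that for the incidence graph of a symmetric $(v,k,\lambda)$-design with $k$ large, this number is $v-\alpha$, where $\alpha$ is the largest size of an equinumerous incidence-free pair. Heering, Metsch, Taranchuk and Weiner removed the condition on $k$ by assembling local matchings into a fractional one. We give a simpler proof, also valid for all $k$, in which Hall's condition follows directly from one double count of paths of length three. The same count gives the formula for every symmetric incidence structure, up to an explicit error term.
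\end{abstract}

\noindent {\bf Keywords:} edge domination, symmetric design, incidence-free sets, Hall's theorem. \\
{\bf MSC2020 Classification:} 05B05, 05C70.

\section{Introduction}

Covering problems in extremal combinatorics are often best understood by looking at what a small cover leaves untouched. For instance, a set of vertices meets all edges of a graph exactly when its complement is independent. This note concerns a correspondence of the same kind for edge domination.

Call a set $\Gamma$ of edges in a graph \emph{edge dominating} if every edge of the graph has an endpoint on some member of $\Gamma$. The minimum size of such a set is the \emph{edge domination number} of the graph.

Our graphs arise from \emph{incidence structures} $D=(\cP,\cB)$, which consist of a finite set $\cP$ of \emph{points} and a finite family $\cB$ of subsets of $\cP$, the \emph{blocks}. The \emph{incidence graph} $I(D)$ has vertex set $\cP\cup\cB$ and joins each block to the points it contains. We write $\gamma_e(D)$ for its edge domination number. For positive integers $v,k,\lambda$, the structure $D$ is a \emph{symmetric $(v,k,\lambda)$-design} if
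\begin{itemize}
  \item $|\cP|=|\cB|=v$ and $I(D)$ is $k$-regular,
  \item two distinct points always lie in exactly $\lambda$ common blocks,
  \item two distinct blocks always share exactly $\lambda$ points.
\end{itemize}
It is classical that the third property follows from the other two; see \cite{CD}.

Laskar and Wallis \cite{LW} bounded $\gamma_e(D)$ for projective planes. Spiro, Adriaensen and Mattheus \cite{SAM} then treated symmetric designs in general and linked $\gamma_e(D)$ to the following notion, which had been studied for its own sake in \cite{DSV,Stinson} among other places.

\begin{df}
A pair $(X,Y)$ with $X\subseteq\cP$ and $Y\subseteq\cB$ is \emph{incidence-free} if no block of $Y$ contains a point of $X$. It is \emph{equinumerous} of \emph{size} $s\ge 0$ if $|X|=|Y|=s$. Throughout, $\alpha$ denotes the largest size of an equinumerous incidence-free pair in $D$.
\end{df}

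\begin{thm}[\cite{SAM,HMTW}]\label{ThmMain}
Every symmetric $(v,k,\lambda)$-design $D$ satisfies
\[\gamma_e(D)=v-\alpha.\]
\end{thm}

For $k\ge100$ this is the main theorem of \cite{SAM}, and a later version of that paper requires only $k\ge36$. The difficulty is to find a perfect matching in what remains of $I(D)$ after deleting an equinumerous incidence-free pair $(X,Y)$. In \cite{SAM} this is done by bounding $\alpha$ and then checking Hall's condition separately for small, medium and large sets, using inclusion-exclusion and the K\H{o}v\'ari--S\'os--Tur\'an theorem.

The simplest earlier proof that we know of, and the closest to ours, is due to Heering, Metsch, Taranchuk and Weiner \cite[Section 2]{HMTW}. It works for all $k$. They choose a bijection $\Phi\colon X\to Y$ and, for each $x\in X$, use Hall's theorem to match the blocks through $x$ with the points of $\Phi(x)$. From these local matchings they define edge weights, verify that the weights form a fractional perfect matching, and deduce from this that Hall's theorem applies once more.

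We show that none of these objects has to be constructed. The textbook proof that a regular bipartite graph has a perfect matching still works after deleting $X$ and $Y$, once a single inequality is inserted, and that inequality is a double count. The only outside result needed is Hall's theorem, which is applied once.

\subsection{Organisation}
Section~\ref{SecPrel} contains the easy half of Theorem~\ref{ThmMain} and the statement of Hall's theorem. In Section~\ref{SecMain} we prove the other half, and afterwards extend the argument beyond designs. Section~\ref{SecConclusion} closes with a question.

\section{Preliminaries}\label{SecPrel}

The lower bound is an observation from \cite[Lemma 2.1]{SAM}, whose short argument we include.

\begin{lm}\label{LmLower}
If $D$ has $v$ points and $v$ blocks, then $\gamma_e(D)\ge v-\alpha$.
\end{lm}

\begin{proof}
An edge dominating set $\Gamma$ misses at least $v-|\Gamma|$ points and at least $v-|\Gamma|$ blocks. A missed point cannot lie in a missed block, as the edge between them would not be dominated. Hence $\alpha\ge v-|\Gamma|$.
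\end{proof}

A \emph{matching} is a set of pairwise disjoint edges. It \emph{covers} the endpoints of these edges, and it is \emph{perfect} if it covers every vertex.

\begin{thm}[Hall \cite{Hall}]\label{ThmHall}
Consider a finite bipartite graph with parts $U$ and $V$. If every $S\subseteq U$ has at least $|S|$ neighbours in $V$, then some matching covers $U$.
\end{thm}

For $S\subseteq\cP$ and $T\subseteq\cB$, we let $e(S,T)$ be the number of edges of $I(D)$ joining $S$ to $T$.

\section{Incidence-free sets and perfect matchings}\label{SecMain}

The upper bound in Theorem~\ref{ThmMain} comes from the next statement, which is \cite[Proposition 5.1]{SAM} for large $k$ and \cite[Theorem 1.1]{HMTW} in general.

\begin{prop}\label{PropMatching}
For every equinumerous incidence-free pair $(X,Y)$ in a symmetric $(v,k,\lambda)$-design $D$, the graph obtained from $I(D)$ by deleting $X\cup Y$ has a perfect matching.
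\end{prop}

Apply this to a pair of size $\alpha$. The resulting matching has $v-\alpha$ edges, and it is edge dominating because every edge of $I(D)$ has an endpoint outside $X\cup Y$. Together with Lemma~\ref{LmLower}, this gives Theorem~\ref{ThmMain}.

\subsection{\texorpdfstring{Proof of Proposition~\ref{PropMatching}}{Proof of Proposition 3.1}}\label{SubsecProof}

\begin{proof}
Take any $S\subseteq\cP\setminus X$, and let $T$ be the set of blocks outside $Y$ that meet $S$. Since $|\cP\setminus X|=|\cB\setminus Y|$, by Hall's theorem it is enough to show that $|S|\le|T|$. We claim that
\begin{equation}\label{EqKey}
  e(S,Y)\le e(X,T).
\end{equation}
This is clear if $Y$ is empty. Otherwise, count the paths $(Q,B,P,C)\in X\times T\times S\times Y$ of $I(D)$ in two ways.
\begin{itemize}
  \item First choose the edge $PC$ and the point $Q$. As $P\ne Q$, exactly $\lambda$ blocks $B$ contain both points. Each of them belongs to $T$: it meets $S$, and it lies outside $Y$ because it meets $X$. So there are exactly $\lambda|X|\,e(S,Y)$ paths.
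  \item First choose the edge $QB$ and the block $C$. As $B\ne C$, there are at most $\lambda$ choices for $P\in B\cap C$. So there are at most $\lambda|Y|\,e(X,T)$ paths.
\end{itemize}
Dividing by $\lambda|X|=\lambda|Y|>0$ proves \eqref{EqKey}. Now every block meeting $S$ lies in exactly one of $T$ and $Y$, and $S$ is disjoint from $X$. Since $I(D)$ is $k$-regular, we get
\[
  k|S|=e(S,T)+e(S,Y)\le e(S,T)+e(X,T)\le k|T|. \qedhere
\]
\end{proof}

The proof of Theorem~\ref{ThmMain} is now complete.

\begin{rmk}
Inequality \eqref{EqKey} says that the deletion costs $T$ at least as many edges as it costs $S$. Comparing the points of a block with the blocks through a point outside it is an old device, familiar for $\lambda=1$ from the de Bruijn--Erd\H{o}s theorem \cite{dBE}. It also underlies \cite{HMTW}: the middle edges of all paths of length three from $x$ to $\Phi(x)$ form the $\lambda$-regular graph in which their local matching is chosen. Our contribution is to isolate \eqref{EqKey} as all that Hall's condition needs, and to obtain it by counting over $X$ and $Y$ at once.
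\end{rmk}

\subsection{Extending the count to symmetric incidence structures}

Replacing ``exactly $\lambda$'' by ``at most $\lambda$'' in both places in the definition of a symmetric design gives a \emph{symmetric incidence structure} (SIS) of type $(v,k,\lambda)$. Theorem~\ref{ThmMain} can fail for these. In \cite[Section 5.2]{SAM} the bound $\gamma_e(D)\le v-|X|$ is recovered under assumptions on $v$, $k$, $|X|$ and the minimum degree after deleting $X\cup Y$. Our count needs no such assumptions, at the price of an error term which vanishes for designs.

\begin{thm}\label{ThmSIS}
Let $D$ be an SIS of type $(v,k,\lambda)$, and put $\delta=v-1-k(k-1)/\lambda$. Then
\[v-\alpha\le\gamma_e(D)\le v-\alpha+\delta.\]
\end{thm}

\begin{proof}
The lower bound is Lemma~\ref{LmLower}. Write $\lambda_{PQ}$ for the number of blocks containing the points $P$ and $Q$. For fixed $P$ we have $\sum_{Q\ne P}\lambda_{PQ}=k(k-1)$, so the non-negative numbers $\lambda-\lambda_{PQ}$ with $Q\neq P$ add up to $\lambda\delta$. In particular $\delta\ge0$. Taking one edge at each point shows that $\gamma_e(D)\le v$, so we may assume $\alpha>0$.

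Let $(X,Y)$ be an equinumerous incidence-free pair of size $\alpha$, and take $S$ and $T$ as in Section~\ref{SubsecProof}. By the above, $\sum_{Q\in X}\lambda_{PQ}\ge\lambda(\alpha-\delta)$ for each $P\in S$. The two counts of paths therefore give
\[\lambda(\alpha-\delta)\,e(S,Y)\le\lambda\alpha\,e(X,T).\]
Using $e(S,Y)\le k\alpha$, we find $e(S,Y)\le e(X,T)+k\delta$. With this in place of \eqref{EqKey}, the last line of the earlier proof yields $|S|\le|T|+\lfloor\delta\rfloor$.

Now add to $\cB\setminus Y$ a set of $\lfloor\delta\rfloor$ new vertices, each adjacent to all of $\cP\setminus X$, apply Hall's theorem, and discard the new vertices. This leaves a matching between $\cP\setminus X$ and $\cB\setminus Y$ with $v-\alpha-m$ edges, for some $0\le m\le\delta$. It misses $2m$ vertices outside $X\cup Y$. Adding one edge of $I(D)$ at each of them produces an edge dominating set of size at most $v-\alpha+m$.
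\end{proof}

\begin{rmk}
The coefficient of $\delta$ cannot be lowered. Let $D$ consist of two disjoint copies of a projective plane of order $q$, each with $w=q^2+q+1$ points, so that $v=2w$ and $\delta=w$. The points of one copy and the lines of the other show that $\alpha\ge w$. Within a single copy, an equinumerous incidence-free pair has size at most $q^{3/2}$ \cite{DSV,Stinson}, so Lemma~\ref{LmLower} applied to each copy gives $\gamma_e(D)\ge 2w-2q^{3/2}$. Hence $\gamma_e(D)-(v-\alpha)\ge(1-o(1))\delta$ as $q\to\infty$.
\end{rmk}

\section{Conclusion}\label{SecConclusion}

We have derived the formula $\gamma_e(D)=v-\alpha$ from Hall's theorem and one double count. The count bounds the intersection of two blocks by $\lambda$, which is not possible in a general design with more blocks than points. In that setting the argument of Lemma~\ref{LmLower} still gives one inequality in the following question, and we have not settled the other.

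\begin{prob}
Let $D$ be a $2$-$(v,k,\lambda)$ design with $b>v$ blocks. Is $\gamma_e(D)$ the minimum of $v-|X|$ over all incidence-free pairs $(X,Y)$ with $v-|X|=b-|Y|$?
\end{prob}

\end{document}
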